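\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cl}{\operatorname{cl}}

\title{Highly connected graphs, random covers, and $h$-vectors of matroid complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $h$-vector of a matroid complex is a pure $\OO$-sequence. Among graphic matroids this is known for coned, biconed and triconed graphs, which have at most three coning vertices, and for some other special families. We prove that there is an absolute constant $K$ such that the conjecture holds for every $K$-edge-connected graph and for every simple graph of minimum degree at least $K$. In particular it holds for almost all graphs. It also holds for graphs with any number of coning vertices, provided that these make up at most a $1/K$ fraction of the vertices and that every other vertex has at least $K$ edges to them. The proof uses no bijection. We extend the $g$-inequalities of Swartz and Hausel--Sturmfels from the first half of these $h$-vectors to all but the last thousandth, and we realize the remaining entries by random families of monomials.
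\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a simplicial complex, and the $h$-vector of this complex is one of the basic invariants of the matroid. For the \emph{graphic matroid} $M(G)$ of a connected graph $G$ the faces are the forests of $G$, and the $h$-vector sorts the spanning trees by their internal activity. Since matroid complexes are Cohen--Macaulay, their $h$-vectors are \emph{$\OO$-sequences}: they count, degree by degree, a set of monomials that is closed under division. Stanley \cite{Stanley} proposed that the maximal monomials can always be taken to have a common degree.

\begin{conjecture}[Stanley]
Every matroid $h$-vector is a pure $\OO$-sequence.
\end{conjecture}

The conjecture was proved for cographic matroids by Merino \cite{Merino}, for lattice path matroids by Schweig \cite{Schweig}, for cotransversal matroids by Oh \cite{OhCo}, for paving matroids by Merino et al.\ \cite{MNRV}, and for internally perfect matroids by Dall \cite{Dall}. It is also known in rank at most four and in corank two \cite{HSZ,DKK,KS}, and for truncations \cite{CKV}.

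For graphic matroids, Kook \cite{Kook} settled the case of \emph{coned} graphs, where one vertex is adjacent to all others. Cranford, Dochtermann, Haithcock, Marsh, Oh and Truman \cite{Biconed} treated \emph{biconed} graphs, which are dominated by an edge, and asked about graphs with $n$ coning vertices. David, Lai, Oh and Wu \cite{Triconed} treated \emph{triconed} graphs, which are dominated by a path on three vertices. More recently Corry, Dochtermann, McClain, Perkinson and Yi proved the conjecture for matroids with a cycle system, a class that includes the graphs with no $K_{3,3}$ minor (see \cite{Regular,OhRelaxed} for accounts). Oh \cite{OhRelaxed} relaxed that notion, recovering the triconed theorem and adding the Wagner and Petersen graphs. He also found a graph of radius two on which his construction, applied to the breadth-first tree, breaks down. He notes that no extension of the weighted forest bijections to graphs dominated by a claw or a longer path is known.

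Here we prove the conjecture under a connectivity hypothesis that places no bound on the domination number or the radius. Graphs may have loops and parallel edges unless they are called simple.

\begin{theorem}[Corollary \ref{cor:main}]\label{thm:intro}
Let $G$ be a graph with $v$ vertices. Stanley's conjecture holds for $M(G)$ in each of the following cases.
\begin{enumerate}
\item[(a)] There is a set $S$ of at most $v/10^{9}$ coning vertices such that every other vertex is joined to $S$ by at least $10^{8}$ edges.
\item[(b)] $G$ is $10^{21}$-edge-connected.
\item[(c)] $G$ is simple and at most $v/10^{10}$ of its vertices have degree less than $10^{21}$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Corollary \ref{cor:main}]\label{cor:intro}
Stanley's conjecture holds for almost all graphs. More precisely, it holds for the binomial random graph $G(v,q)$ with probability tending to $1$ as $v\to\infty$, whenever $qv\ge 2\cdot 10^{21}$.
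\end{corollary}

We have not tried to optimize the constants. Theorem \ref{thm:intro} does not settle the whole graphic case, and it gives no new proof for sparse biconed or triconed graphs. Those graphs have at most three coning vertices and are a vanishing proportion of all graphs. Part (a) allows linearly many coning vertices, and part (c) covers every regular simple graph of large enough degree, whatever its order, girth or diameter.

The three cases are instances of one condition on chains of flats, which we call being \emph{layered} (Definition \ref{def:layered}). Write $g_i=h_i-h_{i-1}$. Swartz \cite{Swartz}, and Hausel and Sturmfels \cite{HS} in the rational case, showed that the first half of $(g_i)$ is an $\OO$-sequence. For layered matroids we go much further.

\begin{theorem}[Theorem \ref{thm:g}]
If $M$ is a layered matroid of rank $d$ and $p=d-\lfloor d/1000\rfloor$, then $(g_0,\dots,g_p)$ is an $\OO$-sequence.
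\end{theorem}

If all of $(g_i)$ is an $\OO$-sequence then $h$ is pure, by a construction of Boij, Migliore, Mir\'o-Roig, Nagel and Zanello \cite{BMMNZ}. This is not enough here, since our $h$-vectors can decrease through a linear number of degrees. We handle the last entries with a numerical criterion for purity, Theorem \ref{thm:criterion}, which allows such a decrease. The idea of attacking the conjecture through numerical properties of pure $\OO$-sequences is due to H\`a, Stokes and Zanello \cite{HSZ}; see also \cite{CKV}.

Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:layered} introduces layered graphs and proves the inequalities satisfied by their $h$-vectors. Section \ref{sec:multi} builds the pure multicomplex and completes the proof. Section \ref{sec:example} contains examples, and Section \ref{sec:open} contains open questions.

\section{Preliminaries}\label{sec:prelim}

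\subsection{Matroids}
Throughout, $M$ is a matroid of rank $d$ on a ground set $E$, with rank function $r$ and closure $\cl$. We use two standard facts. First, $M$ has $c$ disjoint bases if and only if $|E\setminus X|\ge c(d-r(X))$ for all $X\subseteq E$ \cite{Edmonds}. Second, every edge of the \emph{base polytope}, the convex hull of the indicator vectors of the bases, is parallel to a difference of two unit vectors \cite{GGMS}. Euler's number is written $\ee$.

\subsection{Activity and $h$-vectors}
Let $f_i$ be the number of independent sets with $i$ elements. The $h$-vector is defined by
\[
T_M(x)=\sum_{I\text{ independent}}(x-1)^{d-|I|}=\sum_{i=0}^d h_ix^{d-i},
\qquad\text{so that}\qquad
f_i=\sum_{l=0}^i\binom{d-l}{i-l}h_l .
\]
We put $h_{-1}=0$ and $g_i=h_i-h_{i-1}$. Coloops only append zeros to the $h$-vector, and these are ignored in Stanley's conjecture. If $e$ is neither a loop nor a coloop, then $h_i(M)=h_i(M\setminus e)+h_{i-1}(M/e)$, and the same recursion holds for $g_i$.

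Given an order on $E$, an element of a basis is \emph{passive} if it can be exchanged for a smaller element. The entry $h_i$ counts the bases with $i$ passive elements \cite{Bjorner}.

\begin{theorem}\label{thm:quoted}
Let $M$ be a matroid of rank $d$.
\begin{enumerate}
\item[(a)] If $M$ has no coloops, then $(g_0,\dots,g_{\lfloor d/2\rfloor})$ is an $\OO$-sequence \cite{Swartz}.
\item[(b)] The $h$-vector is log-concave and has no internal zeros \cite{Huh,ADH,BST}.
\item[(c)] The ratios $if_i/f_{i-1}$, for $1\le i\le d$, are nonincreasing \cite{HSW,ALOV,BH}.
\end{enumerate}
\end{theorem}

Part (b) gives $h_ih_{l-1}\le h_{i-1}h_l$ for $1\le l\le i$. Multiply by $\binom{d-l+1}{i-l}$ and sum over $l$. The result is
\begin{equation}\label{eq:hf}
h_if_{i-1}\le h_{i-1}(f_i+f_{i-1})\qquad(1\le i\le d).
\end{equation}

\subsection{Multicomplexes and pure $\OO$-sequences}
A \emph{multicomplex} is a finite nonempty set of monomials closed under division. It is \emph{pure} if its maximal members all have the same degree. A \emph{(pure) $\OO$-sequence} lists the number of monomials of each degree in a (pure) multicomplex.

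There are $N(n,i)=\binom{n+i-1}{i}$ monomials of degree $i$ in $n$ variables, and
\begin{equation}\label{eq:N}
N(n+1,i)=\frac{n+i}{n}\,N(n,i),\qquad N(n+1,i-1)=\frac{i}{n}\,N(n,i).
\end{equation}
Order the monomials of each degree in $y_1,y_2,\dots$ by comparing exponents at the last variable where they differ, the smaller exponent coming first. The first $N(n,i)$ monomials of degree $i$ are those in $y_1,\dots,y_n$. The \emph{shadow} $\partial A$ of a set $A$ of monomials of degree $i$ is the set of their divisors of degree $i-1$.

Macaulay's theorem \cite{Macaulay,CL} says that the shadow of the initial segment of size $\alpha$ is again an initial segment, and that its size $\partial_i(\alpha)$ is the least possible for a set of $\alpha$ monomials of degree $i$. So nonnegative integers $(1,g_1,\dots,g_p)$ form an $\OO$-sequence exactly when $\partial_i(g_i)\le g_{i-1}$ for all $i\ge1$. In that case the initial segments of sizes $g_i$ form a multicomplex. Parts (a) and (b) of the next lemma are classical.

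\begin{lemma}\label{lem:shadow}
Let $\alpha,\beta\ge0$ be integers.
\begin{enumerate}
\item[(a)] $\partial_i(\alpha)\le\alpha$ for $i\ge1$.
\item[(b)] $\partial_i(\alpha+\beta)\le\max\{\beta,\ \partial_i(\alpha)+\partial_{i-1}(\beta)\}$ for $i\ge2$.
\item[(c)] If $i\ge2$ and $\rho\ge1$ are integers with $\beta\le\rho\alpha$ and $\alpha\ge(\ee(\rho+1))^{i-1}$, then $\partial_i(\beta)\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing a variable by $y_1$ does not move a monomial later in the order. So an initial segment $B$ splits as $B_0\sqcup y_1\partial B$, where $B_0$ is an initial segment in the variables $y_2,y_3,\dots$. This proves (a).

For (b), let $B$ have size $\beta$ and degree $i-1$. Let $A$ be the initial segment of size $\alpha$ and degree $i$ in $y_2,y_3,\dots$. The set $A\cup y_1B$ has $\alpha+\beta$ members, and its shadow is $(\partial A\cup B_0)\sqcup y_1\partial B$. As $\partial A$ and $B_0$ are nested, this shadow has the stated size.

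For (c), we have $N(i\rho,i-1)\le(\rho+1)^{i-1}i^i/i!\le(\ee(\rho+1))^{i-1}\le\alpha$. Let $n\ge i\rho$ be maximal with $N(n,i-1)\le\alpha$. By \eqref{eq:N}, $\beta\le\rho N(n+1,i-1)\le N(n,i)$. Hence $\partial_i(\beta)\le N(n,i-1)\le\alpha$.
\end{proof}

For a multicomplex $\Gamma$ and a new variable $z$, put
\[
\Gamma^{z}=\{uz^a: u\in\Gamma,\ a\ge0,\ \deg u+a\le d\}.
\]
This is a pure multicomplex of degree $d$. For $i\le d$, its members of degree $i$ correspond to the members of $\Gamma$ of degree at most $i$. In particular $(h_0,\dots,h_d)$ is a pure $\OO$-sequence whenever $(g_0,\dots,g_d)$ is an $\OO$-sequence, as observed in \cite{BMMNZ}.

\section{Layered graphs and their $h$-vectors}\label{sec:layered}

\begin{definition}\label{def:layered}
A \emph{flag} of $M$ is a chain of flats $F_0\subset F_1\subset\dots\subset F_d=E$ with $r(F_j)=j$. Its \emph{layers} are the sets $L_j=F_j\setminus F_{j-1}$ for $1\le j\le d$. We call $M$ \emph{$(s,c)$-layered} if it has a flag in which at most $s$ layers have fewer than $c$ elements. We call $M$ \emph{layered} if it is $(d/10^8,10^8)$-layered, and we call a graph layered if its matroid is.
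\end{definition}

The following properties are immediate.
\begin{enumerate}
\item[(L1)] Elements taken from distinct layers form an independent set.
\item[(L2)] A coloop is a layer by itself. Deleting it leaves a flag with the remaining layers.
\item[(L3)] Let $e\in L_{u+1}$, where $|L_{u+1}|\ge2$. Then $M\setminus e$ has a flag with the same layers, except that $e$ is removed. The matroid $M/e$ has the flag formed by $\cl(F_j\cup e)\setminus e$ for $j\le u$ and $F_{j+1}\setminus e$ for $j>u$. The $j$th layer of this flag contains $L_j$ if $j\le u$, and equals $L_{j+1}$ if $j>u$.
\end{enumerate}

\subsection{Finding layers in a graph}
To give a flag of $M(G)$, start from the partition of $V(G)$ into singletons and repeatedly merge two adjacent parts. The layer of a step consists of the edges between the two parts merged.

\begin{lemma}\label{lem:cone}
Let $H$ be a connected graph and let $c\ge1$. Suppose that $S\subseteq V(H)$ is nonempty and that every other vertex has at least $c$ edges to $S$. Then $M(H)$ is $(3|S|-3,c)$-layered.
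\end{lemma}

\begin{proof}
If a dominating set induces a disconnected subgraph, then two of its components are joined by a path with at most two inner vertices. Adding such paths at most $|S|-1$ times gives a connected set $S'\supseteq S$ with $|S'|\le3|S|-2$. Merge $S'$ into one part, and then add the other vertices one at a time.
\end{proof}

The next proof uses the usual random construction of a small dominating set \cite{AS}.

\begin{lemma}\label{lem:partition}
Let $G$ have $v$ vertices. Suppose that for every partition of $V(G)$ into $m>v/10^9$ parts, at least $10^{20}(m-1)$ edges join different parts. Then $G$ is layered.
\end{lemma}

\begin{proof}
Put $c=10^8$, and call a step \emph{thin} if its layer has fewer than $c$ edges. We merge in rounds. Suppose that there are currently $m>\max\{1,v/10^9\}$ parts, and let $G'$ be the loopless graph obtained by contracting them. If two vertices of $G'$ are joined by at least $c$ edges, the round consists of merging them.

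Otherwise all edge multiplicities in $G'$ are less than $c$. Since $G'$ has at least $5\cdot10^{19}m$ edges, it has a connected subgraph $H$ of minimum degree at least $5\cdot10^{19}$. Select each vertex of $H$ independently with probability $10^{-9}$. The number of edges from a given vertex to selected vertices, divided by $c$, is a sum of independent $[0,1]$-valued variables with mean at least $500$. By Chernoff's bound it is less than $1$ with probability at most $\ee^{-500/8}<10^{-9}$.

Let $S$ consist of the selected vertices and those with fewer than $c$ edges to selected vertices. For some outcome $|S|\le2\cdot10^{-9}|V(H)|$. The round merges all of $H$ as in Lemma \ref{lem:cone}. Of its $|V(H)|-1$ steps, at most $3|S|-3\le6\cdot10^{-9}(|V(H)|-1)$ are thin.

When $m\le\max\{1,v/10^9\}$, finish the flag arbitrarily. If $G$ has $k$ components, so that $d=v-k$, this takes $m-k\le d/10^9$ steps. In total at most $7\cdot10^{-9}d$ steps are thin.
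\end{proof}

\subsection{Disjoint bases and positivity}
We first record two consequences of having large layers. The first is a special case of the decomposition of the $h$-vector in \cite{KS}.

\begin{lemma}\label{lem:lower}
For any $i$ distinct layers $L_{j_1},\dots,L_{j_i}$ of a flag, $h_i\ge\prod_{a=1}^i(|L_{j_a}|-1)$.
\end{lemma}

\begin{proof}
Choose a basis $B_0$ with one element in each layer, and order $E$ with $B_0$ first. Complete an independent set $I\subseteq E\setminus B_0$ greedily to a basis, using elements of $B_0$. The passive elements of this basis are exactly those of $I$. So $h_i$ is at least the number of independent $i$-sets that avoid $B_0$, and (L1) applies.
\end{proof}

\begin{lemma}\label{lem:dense}
If $M$ is $(s,2c)$-layered, where $c\ge1$ is an integer, then there is a set $A\subseteq E$ with $r(A)\ge d-2s$ such that $M|A$ has $c$ disjoint bases.
\end{lemma}

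\begin{proof}
Choose $A$ to minimize $|E\setminus A|+c\,r(A)$. Comparing with $X\subseteq A$ gives $|A\setminus X|\ge c(r(A)-r(X))$, so $M|A$ has $c$ disjoint bases. Comparing with $E$ gives $|E\setminus A|\le c(d-r(A))$. By (L1) there are $2c$ disjoint independent sets of size at least $d-s$. Hence $2c(d-s)\le2c\,r(A)+c(d-r(A))$, which is the claim.
\end{proof}

For an element $e$ that is not a coloop, define
\[
P_{M,e}(x)=\sum_I(x-1)^{d-|I|},
\]
where $I$ runs over the independent subsets of $E\setminus e$ with $e\in\cl(I)$. If $e$ is a loop, this is $T_M$. Otherwise the independent sets containing $e$ contribute $T_{M/e}$ to $T_M$, and those that do not span $e$ contribute $(x-1)T_{M/e}$. Thus for a non-loop $e$,
\begin{equation}\label{eq:P}
P_{M,e}=T_M-xT_{M/e}=\sum_i\bigl(h_i(M)-h_i(M/e)\bigr)x^{d-i}.
\end{equation}

The concavity argument in the next proof is that of pipage rounding \cite{AgS,CCPV}. Related positivity statements for matroids with parallel elements appear in \cite{Wagner}.

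\begin{lemma}\label{lem:positive}
Suppose that $e$ is not a coloop, that $A\subseteq E\setminus e$, and that $M|A$ has $c$ disjoint bases. Then $P_{M,e}$ is a nonnegative combination of polynomials $x^a(x+c-1)^D$ with $a\le d-r(A)$ and $D\le d$.
\end{lemma}

\begin{proof}
Suppose first that $r(A)=d$. For $w\in\mathbb R^{E\setminus e}$ put
\[
Z_M(y;w)=\sum_I(y-1)^{d-|I|}\prod_{f\in I}w_f,
\]
summed over the same sets $I$. Let $Q_M$ be the set of $w$ that are coordinatewise at least some point of the base polytope of $M\setminus e$. We show by induction on $d$ that each coefficient $\varphi(w)$ of $Z_M$, as a polynomial in $y$, is nonnegative on $Q_M$.

If $f$ is a loop then $\partial Z_M/\partial w_f=0$. Otherwise $\partial Z_M/\partial w_f=Z_{M/f}$, and forgetting the coordinate $w_f$ maps $Q_M$ into $Q_{M/f}$. By induction, all first and second partial derivatives of $\varphi$ are nonnegative on $Q_M$. So it suffices to consider $w$ in the base polytope. Since $\varphi$ is affine in each variable, it is concave there along each difference of two unit vectors. Every face of positive dimension has an edge in such a direction, so a minimizer of $\varphi$ can be moved to a smaller face until it is a vertex. At the vertex given by a basis $B$ we have $Z_M=y^{d-|C|}$, where $C$ is the minimal subset of $B$ that spans $e$. This proves the claim.

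The constant vector $1/c$ lies in $Q_M$, and $P_{M,e}(x)=c^dZ_M\bigl((x+c-1)/c;\,1/c\bigr)$. This settles the case $r(A)=d$.

If $r(A)<d$, use induction on $|E|$ and choose $f\ne e$ outside $\cl(A)$. Sorting the sets $I$ by whether they contain $f$ gives
\[
P_{M,e}=\begin{cases}
P_{M\setminus f,e}+P_{M/f,e}&\text{if $f$ is not a coloop of $M\setminus e$,}\\
xP_{M/f,e}&\text{if $f$ is a coloop of $M$,}\\
P_{M/f,e}&\text{if $\{e,f\}$ is a cocircuit of $M$.}
\end{cases}
\]
The restriction to $A$ is unchanged in these minors, and $d-r(A)$ drops by one in $M/f$. The result follows.
\end{proof}

For polynomials we write $P\preceq Q$ if $Q-P$ has nonnegative coefficients. The recursion below is the one used by Chari \cite{Chari} and Swartz \cite{Swartz}.

\begin{lemma}\label{lem:kappa}
Suppose that $M$ has no coloops and that $M|A$ has $c\ge2$ disjoint bases. Put $\kappa=d-r(A)+d/(c-1)$. Then for $1\le i\le d$,
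\[
(d-i+1)h_{i-1}\le\kappa h_i\qquad\text{and}\qquad f_i\le \ee^{\kappa}h_i .
\]
\end{lemma}

\begin{proof}
The first assertion says that the derivative satisfies $T_M'\preceq\kappa T_M$. Among polynomials with nonnegative coefficients, this property is preserved by sums, and the constants $\kappa$ add under products. The polynomial $x+c-1$ has it with constant $1/(c-1)$. So if $r(A)=d$ it follows from Lemma \ref{lem:positive}, with $e$ an added loop.

Otherwise use induction on $|E|$, and let $R$ be the series class of an element outside $\cl(A)$. Every element of $A$ lies in a circuit inside $A$, so $R\cap A=\varnothing$. A circuit contains all of $R$ or none of it, and therefore
\[
T_M=(1+x+\dots+x^{|R|-1})\,T_{M\setminus R}+T_{M/R},
\]
where the last term is omitted if $R$ is a circuit. Neither minor has coloops, and in each of them the restriction to $A$ has $c$ disjoint bases. The matroid $M\setminus R$ has rank $d-|R|+1$, so it has the property with constant $\kappa-|R|+1$. The factor in front of it has constant $|R|-1$. In $M/R$ the difference between the total rank and the rank of $A$ is at most $d-r(A)$, so $M/R$ has constant $\kappa$. This proves the first assertion.

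Iterating it gives $\binom{d-i+l}{l}h_{i-l}\le\kappa^lh_i/l!$. Summing over $l$ gives the second.
\end{proof}

\begin{lemma}\label{lem:half}
Let $J\ge0$ be an integer with $s\le J/100$ and $d\le1000(J+1)$. Suppose that $e$ is not a coloop and that $M\setminus e$ is $(s,10^4)$-layered. If $P_{M,e}=\sum_jq_jx^j$, then $0\le2q_{j+1}\le q_j$ for all $j\ge J$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:dense} and \ref{lem:positive}, $P_{M,e}$ is a nonnegative combination of polynomials $x^a(x+4999)^D$ with $a\le J/50$ and $D\le d$. In each of these, the coefficient of $x^{j+1}$ is at most $D/(4999(j+1-a))$ times that of $x^j$. This factor is less than $1/2$, because $j+1-a\ge0.98(J+1)$.
\end{proof}

\subsection{First differences beyond the middle}
The next proof removes elements from the upper layers by deletion and contraction. Each branch of the recursion ends in one of two ways. Either the degree under study falls into the range of Swartz's theorem, or the lower layers are so much larger than the upper ones that Macaulay's inequality holds with room to spare.

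\begin{theorem}\label{thm:g}
Let $J\ge0$ be an integer with $s\le J/100$. If $M$ is an $(s,10^8)$-layered matroid of rank $d$, where $J\le d\le1000(J+1)$, then $(g_0,\dots,g_{d-J})$ is an $\OO$-sequence. In particular this holds for a layered matroid with $J=\lfloor d/1000\rfloor$.
\end{theorem}

\begin{proof}
We may take $s$ to be an integer. The last sentence of the theorem then follows from the rest, since $s\le d/10^8$ forces $s=0$ when $d<1000$, while $J\ge d/2000$ otherwise. The hypotheses persist when $J$ is increased up to $d$. So it is enough to prove $g_i\ge0$ and $\partial_i(g_i)\le g_{i-1}$ for $i=d-J\ge1$.

Fix $J$ and $s$, and put $b=10^4$ and $c=10^8$. Consider a matroid $M$ with a flag, of any rank $d\le1000(J+1)$ such that $i=d-J\ge1$. For an integer $u$ with $\lfloor i/2\rfloor\le u\le d$, call $(M,u)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] at most $s$ layers have fewer than $b$ elements;
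\item[(A2)] at most $s$ of $L_1,\dots,L_u$ have fewer than $c$ elements;
\item[(A3)] $|L_j|\le b$ for all $j>u+1$.
\end{enumerate}
The matroid in the statement is admissible with $u=d$. For any admissible pair, Lemma \ref{lem:half} with $e$ an added loop shows that
\begin{equation}\label{eq:gpos}
g_l\ge h_l/2\ge0\qquad(0\le l\le i).
\end{equation}
We prove $\partial_i(g_i)\le g_{i-1}$ for all admissible pairs, by induction on $|E|+u$.

The case $i=1$ is trivial. By (L2), $M$ has at most $s$ coloops, so Theorem \ref{thm:quoted}(a) covers the range $2i\le d-s$, that is, $i\le J-s$. We may therefore assume
\begin{equation}\label{eq:range}
i\ge2\qquad\text{and}\qquad i-1\ge J-s\ge0.99J\ge99s .
\end{equation}

\smallskip\noindent\emph{Case 1: $u<d$ and $|L_{u+1}|>b$.}
Choose $e\in L_{u+1}$. It is neither a loop nor a coloop. By (L3), both $(M\setminus e,u)$ and $(M/e,u)$ are admissible, the latter with $i-1$ in place of $i$. Put $\alpha=g_i(M\setminus e)$ and $\beta=g_{i-1}(M/e)$. These are nonnegative by \eqref{eq:gpos}, and $g_i(M)=\alpha+\beta$. By induction,
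\[
\partial_i(\alpha)+\partial_{i-1}(\beta)\le g_{i-1}(M\setminus e)+g_{i-2}(M/e)=g_{i-1}(M).
\]
By \eqref{eq:P} and Lemma \ref{lem:half}, $g_{i-1}(M)-\beta=q_{J+1}-q_{J+2}\ge0$. Lemma \ref{lem:shadow}(b) now gives $\partial_i(g_i)\le g_{i-1}$.

\smallskip\noindent\emph{Case 2: $|L_j|\le b$ for all $j>u$, and $u>\lfloor i/2\rfloor$.}
Then $(M,u-1)$ is admissible, and induction applies.

\smallskip\noindent\emph{Case 3: $|L_j|\le b$ for all $j>u$, and $u=\lfloor i/2\rfloor$.}
At most $b(d-u)$ elements lie outside $F_u$, and every independent $i$-set contains at least $i-u$ of them. Hence $(i-u)f_i\le b(d-u)f_{i-1}$. By \eqref{eq:range} we have $J\le3i/2\le3(i-u)$, so $d-u\le4(i-u)$ and $f_i\le4bf_{i-1}$. Now \eqref{eq:hf} and \eqref{eq:gpos} give
\[
g_i\le h_i\le(4b+1)h_{i-1}\le10^5g_{i-1}.
\]
At least $d-s\ge i-1$ layers have $b$ or more elements, and at least $u-s$ layers have $c$ or more. By \eqref{eq:range}, $0.48(i-1)\le u-s\le i-1$. So Lemma \ref{lem:lower} gives
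\[
h_{i-1}\ge\bigl((c-1)^{0.48}(b-1)^{0.52}\bigr)^{i-1}\ge(8\cdot10^5)^{i-1},
\]
and hence $g_{i-1}\ge(4\cdot10^5)^{i-1}$. Lemma \ref{lem:shadow}(c) with $\rho=10^5$ finishes the proof.
\end{proof}

\subsection{Rooted forests and the last entries}
So far only Lemmas \ref{lem:cone} and \ref{lem:partition} have been about graphs. The next lemma is the one other place where graphs are needed. It says that near the top degree, the number of forests grows more slowly, by a fixed factor, than the number of subsets of a large set would.

We use Shearer's inequality \cite{CGFS} in the following form. If $\mathcal A$ is a finite family of functions on an $i$-set $R$, and $\mathcal A_U$ is the set of their restrictions to $U$, then for $1\le m\le i$,
\[
\prod_{U\subseteq R,\ |U|=m}|\mathcal A_U|\ \ge\ |\mathcal A|^{\binom{i-1}{m-1}} .
\]

\begin{lemma}\label{lem:forest}
Let $M$ be a graphic matroid of rank $d\ge1000$, and let $0.999d\le i\le d$. Then
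\[
if_i/f_{i-1}\le0.953\,(i!\,f_i)^{1/i}.
\]
\end{lemma}

\begin{proof}
Write $M=M(G)$ with $G$ connected, and order its $d+1$ vertices. Root each component of a spanning forest with $i$ edges at its least vertex. The non-roots form an $i$-set $R$ that avoids the least vertex of $G$. The forest is determined by the function that sends each vertex of $R$ to the edge joining it to its parent. For some $R$ these functions form a family $\mathcal A$ with $|\mathcal A|\ge f_i/\binom di$.

Let $m=\lceil i/4\rceil$. The restriction of a member of $\mathcal A$ to an $m$-set is determined by a forest with $m$ edges together with a choice of one end of each edge. By Shearer's inequality and the inequality of arithmetic and geometric means,
\[
2^mf_m\ge\sum_{|U|=m}|\mathcal A_U|\ge\binom im|\mathcal A|^{m/i}.
\]
We need three estimates. Pairing factors gives $i(i-1)\cdots(i-m+1)\ge(3i^2/4)^{m/2}$. Since $i\ge999$, we have $(i!)^{1/i}\le(\ee\sqrt i)^{1/i}\,i/\ee\le1.005\,i/\ee$. Finally $\binom di\le(1000\ee)^{d/1000}\le1.008^i$. Writing $Y_j=(j!f_j)^{1/j}$, we obtain
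\[
\frac{Y_m}{Y_i}\ge\frac12\cdot\frac{\sqrt3}{2}\cdot\frac{\ee}{1.005\cdot1.008}\ge1.16 .
\]
By Theorem \ref{thm:quoted}(c),
\[
\Bigl(\frac{if_i}{f_{i-1}}\Bigr)^{i-m}\le\prod_{j=m+1}^i\frac{jf_j}{f_{j-1}}=\frac{Y_i^{\,i}}{Y_m^{\,m}}\le1.16^{-m}\,Y_i^{\,i-m}.
\]
The lemma follows, because $m/(i-m)\ge1/3$ and $1.16^{1/3}>1.05$.
\end{proof}

\section{A multicomplex of random covers}\label{sec:multi}

We now turn these inequalities into a pure multicomplex. The following criterion makes no reference to matroids.

\begin{theorem}\label{thm:criterion}
Let $d\ge1000$, $J=\lfloor d/1000\rfloor$ and $p=d-J$. Let $h_0=1,h_1,\dots,h_d$ be positive integers, and put $X_i=(i!\,h_i)^{1/i}$. Suppose that
\begin{enumerate}
\item[(P1)] $(g_0,\dots,g_p)$ is an $\OO$-sequence;
\item[(P2)] $(d-i+1)h_{i-1}\le10^{-6}d\,h_i$ for $p\le i\le d$;
\item[(P3)] $X_i\ge10^6d$ and $ih_i\le0.955\,X_ih_{i-1}$ for $p<i\le d$.
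\end{enumerate}
Then $(h_0,\dots,h_d)$ is a pure $\OO$-sequence.
\end{theorem}

The degrees up to $p$ are realized exactly by a multicomplex of the form $\Gamma^z$. For each degree $l>p$ we then construct a family of monomials of degree $d$ whose divisors can fill degree $l$ but have a limited effect on the other degrees. A fixed point theorem tells us how much of each family to use, and a small correction makes the counts exact.

We use the Poincar\'e--Miranda theorem \cite{Kulpa}. It says that a continuous map $\Phi$ from a box in $\mathbb R^J$ to $\mathbb R^J$ takes the value $t$, provided that for each $i$ we have $\Phi_i\le t_i$ on the $i$th lower facet and $\Phi_i\ge t_i$ on the $i$th upper facet.

\begin{proof}
Unless stated otherwise, the indices $i$ and $l$ range over $p+1,\dots,d$.

\smallskip\noindent\emph{Step 1: estimates.}
By (P3), $h_i\ge10^{6i}\ge10^{5d}$. By (P2), $h_{p-1}\le0.001h_p$. Also by (P2),
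\[
\frac{h_i}{h_p}\ge\frac{J(J-1)\cdots(J-i+p+1)}{(10^{-6}d)^{i-p}}\ge\Bigl(\frac{J}{10^{-6}\ee d}\Bigr)^{i-p}\ge100,
\]
because $J\ge d/2000$ and the factors in the numerator have geometric mean at least $(J!)^{1/J}\ge J/\ee$.

Let $n_i$ be the least integer with $N(n_i,i)\ge1.01h_i$. From $i!\,N(n_i,i)\le(n_i+d)^i$ we get $n_i+d\ge X_i$, and so $n_i-1\ge0.999X_i\ge10^5d$. The minimality of $n_i$, together with \eqref{eq:N} and (P3), now gives
\begin{equation}\label{eq:hosts}
N(n_i,i)\le1.02h_i,\qquad
N(n_i,i-1)\le\frac{1.01\,ih_i}{0.999X_i}\le0.97h_{i-1}.
\end{equation}
It follows that $n_{p+1}>n_{p+2}>\dots>n_d$. Writing $n=n_{p+1}$, it also follows that
\[
N(n+1,p)\le1.001\cdot0.97h_p\le g_p .
\]

\smallskip\noindent\emph{Step 2: the low degrees.}
By (P1), the initial segments of sizes $g_0,\dots,g_p$ in the variables $y_1,y_2,\dots$ form a multicomplex $\Gamma_0$. By Step 1 it contains every monomial of degree at most $p$ in $y_1,\dots,y_{n+1}$. Let $\Gamma$ be the union of $\Gamma_0$ with the set of all monomials of degree at most $d$ in $y_1,\dots,y_d$. The latter set has $\binom{2d}{d}\le4^d$ members. Since $d\le n$, those of degree at most $p$ already lie in $\Gamma_0$. So the pure multicomplex $\Gamma^z$ has exactly $h_j$ monomials in each degree $j\le p$, and at most $h_p+4^d$ in each higher degree.

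\smallskip\noindent\emph{Step 3: random covers.}
We claim that for each $l$ there is a set $\CC_l$ of monomials of degree $d$ in $y_1,\dots,y_{n_l}$ whose members have, in total,
\begin{enumerate}
\item[(C1)] at least $h_l$ distinct divisors of degree $l$;
\item[(C2)] at most $0.005\cdot2^{l-i}h_i$ distinct divisors of degree $i$, for each $i>l$.
\end{enumerate}
For $l=d$, take all such monomials. For $l<d$, take each one independently with probability $6/N(n_l,d-l)$.

A monomial of degree $l$ in these variables has exactly $N(n_l,d-l)$ multiples of degree $d$, so it divides no chosen monomial with probability at most $\ee^{-6}$. By Markov's inequality, with probability at least $2/3$ this happens for a proportion at most $3\ee^{-6}$ of them. In that case (C1) holds, since $1.01(1-3\ee^{-6})>1$.

For $i>l$, the expected number of divisors of degree $i$ is at most
\[
\frac{6N(n_l,i)N(n_l,d-i)}{N(n_l,d-l)}
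=6N(n_l,l)\prod_{a=l+1}^i\frac{n_l+a-1}{n_l+d-a}\cdot\frac{d-a+1}{a}.
\]
By (P2), and because $n_l\ge10^5d$ and $a\ge0.999d$, the factor with index $a$ is at most $2\cdot10^{-6}h_a/h_{a-1}$. By \eqref{eq:hosts}, the expectation is therefore at most $6.12\,(2\cdot10^{-6})^{i-l}h_i$. So (C2) fails with probability at most $1224\sum_{k\ge1}(4\cdot10^{-6})^k<1/3$. This proves the claim.

\smallskip\noindent\emph{Step 4: balancing the covers.}
List each $\CC_l$ in some order. For an integer vector $\nu$ with $0\le\nu_l\le|\CC_l|$, let $\Omega(\nu)$ consist of $\Gamma^z$ and all divisors of the first $\nu_l$ members of each $\CC_l$. This is a pure multicomplex of degree $d$. By Step 2 it agrees with $\Gamma^z$ in degrees at most $p$.

Let $\Phi_i(\nu)$ be the number of its members of degree $i$. Raising one coordinate of $\nu$ by one raises $\Phi_i$ by an amount between $0$ and $2^d$. If $\nu_i=|\CC_i|$, then $\Phi_i(\nu)\ge h_i$ by (C1).

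Suppose that $\nu_i=0$. The sets $\CC_l$ with $l>i$ involve only $y_1,\dots,y_{n_{i+1}}$, so by \eqref{eq:hosts} they contribute at most $0.97h_i$ monomials of degree $i$. The sets with $l<i$ contribute at most $0.005h_i$, by (C2). Hence
\[
\Phi_i(\nu)\le h_p+4^d+0.975h_i\le0.99h_i .
\]

Put
\[
\Delta=d\,2^d,\qquad t_i=h_i-2\Delta\sum_{j=p+1}^i(d+1-j).
\]
Since $2d^2\Delta\le0.01\cdot10^{5d}$, we have $0.99h_i\le t_i\le h_i$. Extend $\Phi$ to the real box $\prod_l[0,|\CC_l|]$ by multilinear interpolation on each unit cube. By the Poincar\'e--Miranda theorem, $\Phi=t$ at some point of the box. Rounding each coordinate of that point down gives an integer vector $\nu$ with
\[
\Phi_i(\nu)=t_i-\epsilon_i,\qquad0\le\epsilon_i\le\Delta .
\]

\smallskip\noindent\emph{Step 5: the exact correction.}
Set $\epsilon_p=0$ and $\gamma_i=2\Delta(d+1-i)+\epsilon_i-\epsilon_{i-1}$. In degree $i$, the multicomplex $\Omega(\nu)$ falls short of $h_i$ by exactly $\gamma_{p+1}+\dots+\gamma_i$. Since $|\epsilon_i-\epsilon_{i-1}|\le\Delta$,
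\[
3d^22^d\ge\gamma_{p+1}\ge\gamma_{p+2}\ge\dots\ge\gamma_d>0 .
\]
Let $W_i$ be the initial segment of size $\gamma_i$ in degree $i-1$. It involves only $y_1,\dots,y_d$, because
\[
N(d,i-1)\ge\binom{2p-1}{p}\ge\frac{4^p}{4p+2}\ge3d^22^d .
\]
By Lemma \ref{lem:shadow}(a), $\partial W_{i+1}\subseteq W_i$. Add to $\Omega(\nu)$ all monomials
\[
y_{n+1}\,w\,z^a\qquad\text{with } w\in W_i \text{ and } 0\le a\le d-i .
\]
These are new, since no member of $\Omega(\nu)$ that involves $y_{n+1}$ has a $z$-free part of degree greater than $p$.

The enlarged set is closed under division. Indeed, a divisor of a new monomial lies in $\Gamma^z$ if it omits $y_{n+1}$ or if its $z$-free part has degree at most $p$. Any other divisor is itself one of the new monomials. The enlarged set is pure, because a new monomial of degree less than $d$ can be multiplied by $z$. Finally, we have added $\gamma_{p+1}+\dots+\gamma_i$ monomials in degree $i$ and none in degrees at most $p$. So there are exactly $h_j$ monomials of degree $j$ for all $0\le j\le d$.
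\end{proof}

It remains to check the hypotheses of the criterion.

\begin{theorem}\label{thm:main}
Stanley's conjecture holds for the graphic matroid of every layered graph.
\end{theorem}

\begin{proof}
By (L2), deleting the coloops leaves a layered graphic matroid $M$ with the same nonzero $h$-entries. Let $d$ be its rank. If $d<1000$, then $(g_0,\dots,g_d)$ is an $\OO$-sequence by Theorem \ref{thm:g}, and the construction $\Gamma^z$ applies.

Suppose that $d\ge1000$. Theorem \ref{thm:g} gives (P1). By Lemma \ref{lem:dense}, we may apply Lemma \ref{lem:kappa} with $c=5\cdot10^7$ and $d-r(A)\le2d/10^8$. Then $\kappa\le10^{-6}d$. This shows that all $h_i$ are positive and that (P2) holds.

Let $p<i\le d$. Lemma \ref{lem:kappa} also gives $(i!f_i)^{1/i}\le\ee^{\kappa/i}X_i\le1.001X_i$. By (L1), $f_i\ge(10^8)^{i-d/10^8}\ge(10^7)^i$. Hence
\[
X_i\ge\frac{10^7\,i}{1.001\,\ee}\ge10^6d .
\]
Finally, \eqref{eq:hf} and Lemma \ref{lem:forest} give
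\[
\frac{ih_i}{h_{i-1}}\le\frac{if_i}{f_{i-1}}+i\le(0.953\cdot1.001+10^{-6})X_i\le0.955X_i .
\]
So (P3) holds, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:intro} and Corollary \ref{cor:intro} hold.
\end{corollary}

\begin{proof}
In each case of Theorem \ref{thm:intro} we show that $G$ is layered.

In case (a), every one of the $k$ components of $G$ meets $S$. Applying Lemma \ref{lem:cone} to each gives a flag with at most $3|S|-3k\le(v-k)/10^8$ layers of size less than $10^8$.

In case (b), a partition into $m\ge2$ parts has at least $10^{21}m/2$ edges between parts, so Lemma \ref{lem:partition} applies.

In case (c), take a partition into $m>v/10^9$ parts. At least $m/2$ of the parts have at most $2\cdot10^9$ vertices. Fewer than $m/10$ parts contain a vertex of degree less than $10^{21}$. So at least $0.4m$ parts each send out at least $10^{21}-2\cdot10^9$ edges. Thus at least $10^{20}m$ edges join different parts, and Lemma \ref{lem:partition} applies again.

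For Corollary \ref{cor:intro}, condition (c) is preserved by adding edges, so we may assume $qv=2\cdot10^{21}$. The proportion of vertices of degree less than $10^{21}$ then converges in probability to the probability that a Poisson variable with mean $2\cdot10^{21}$ is less than $10^{21}$. This is smaller than $10^{-10}$.
\end{proof}

\section{Worked examples}\label{sec:example}

Several ingredients can be seen on $K_4$. Merging its vertices one at a time gives layers of sizes $1,2,3$, and its $h$-vector is $(1,3,6,6)$. The graph has two disjoint spanning trees, and as Lemma \ref{lem:positive} predicts,
\[
T_M(x)=x^3+3x^2+6x+6=(x+1)^3+3(x+1)+2 .
\]
The first differences $(1,2,3,0)$ count the multicomplex $\Gamma$ of monomials of degree at most $2$ in $y_1,y_2$. So $\Gamma^z$ is a pure multicomplex that realizes the $h$-vector.

The construction $\Gamma^z$ alone cannot handle all layered graphs. A path with $d$ edges, each replaced by $c\ge10^8$ parallel edges, is layered and has $h_i=\binom di(c-1)^i$. This sequence decreases once $i>(1-1/c)(d+1)$. Steps 3 to 5 of Theorem \ref{thm:criterion} are there to produce such a tail.

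For an example far from the coned graphs, take the hypercube $Q_n$ with $n=2^k-1\ge10^{17}$. Its vertex set is partitioned into the $n+1$ cosets of the Hamming code. Each vertex has exactly one neighbor in every coset other than its own. Let $S$ be the union of $10^8$ cosets. Then $|S|\le2^n/10^9$, and every other vertex has $10^8$ neighbors in $S$. So Stanley's conjecture holds for $Q_n$ by Theorem \ref{thm:intro}(a). This graph has radius $n$, and its smallest dominating set has $2^n/(n+1)$ vertices.

\section{Open questions and future directions}\label{sec:open}

\begin{question}
Does Stanley's conjecture hold for all $3$-edge-connected graphs, or at least for all but finitely many?
\end{question}

Our constants can certainly be lowered, but a value as small as $3$ seems to need a new idea. Case 3 of Theorem \ref{thm:g} requires the lower layers to be much larger than the upper ones. Step 3 of Theorem \ref{thm:criterion} requires $\kappa$ to be a small fraction of $d$. Sparse graphs of radius two, which are asked about in \cite{Biconed}, also remain open.

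\begin{question}
Is there a constant $K$ such that Stanley's conjecture holds for every matroid with $K$ disjoint bases?
\end{question}

Lemmas \ref{lem:positive} and \ref{lem:kappa} apply to such matroids. However, they need not be layered, and the conclusion of Lemma \ref{lem:forest} can fail for them, as uniform matroids show. A natural first step would be to extend Theorem \ref{thm:g} to all degrees in which $g_i$ is positive. Compare the question in \cite{MNZ} of how far a $g$-element of a matroid persists.

\begin{question}
Can the multicomplex of a layered graph be chosen to reflect its spanning trees?
\end{question}

The weighted forest models of \cite{Kook,Biconed,Triconed} use the edges outside a fixed spanning tree as variables, and their monomials are supported on forests. Klee and Samper \cite{KS} conjecture that a compatible model of this kind always exists. Our multicomplex depends only on the numbers $h_i$, so it leaves their stronger conjecture open for layered graphs.

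\end{document}
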